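\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title{$K$-equivalence, flops and the canonical cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $K$-equivalence between projective varieties of any dimension decomposes
into flops and crepant divisorial maps if the canonical divisor is numerically
trivial on its exceptional locus. In the toric case this gives an equivalence
of the derived categories of orbifold sheaves. We also answer a question of
Kawamata by showing that the canonical cone of a terminal variety is terminal.
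\end{abstract}

\section{Introduction}

This paper is concerned with two ways of reducing a problem in birational
geometry to a problem about flops.

The background is the expectation of Bondal--Orlov \cite{BO} and Kawamata
\cite{Francia}, \cite{DK} that varieties whose canonical divisors have the
same level have equivalent derived categories. Kawamata proposed to approach
it in two steps (see \cite{Survey}). The first is to decompose a
$K$-equivalence into flops. The second is to attach an equivalence to each
flop. The parallel expectation for inequalities of canonical divisors has
recently been disproved by Zhang--Zhang \cite{ZZ}.

Kawamata carried out the first step in dimension $3$ \cite{DK}, and in any
dimension when the canonical divisor is nef \cite{Flops}. Minimal models with
big boundary, including relative ones over a birational base, are treated by
Birkar--Cascini--Hacon--McKernan \cite{BCHM}. In higher dimension these
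results need either a global sign for the canonical divisor or a common
contraction of the two varieties. The intermediate varieties may have to be
singular even if the two ends are smooth, as Fujino--Sato \cite{FS} showed.

Our main results are Theorem~\ref{main1} and Theorem~\ref{main2}. After some
preparation in \S2, we prove in \S3 that the first step can be carried out
whenever the canonical divisor is numerically trivial on the exceptional
locus. Nothing is assumed about its sign elsewhere, and the exceptional locus
need not be contractible. As in \cite{Flops}, the flops arise as log flips for
a small multiple of the transform of an ample divisor. We move along the
segment between two ample divisors in short steps, and the negativity lemma
shows that one small multiple works for all the steps. The consequence for
toric orbifolds is drawn in \S4.

The other reduction is that of flips to flops in \cite[\S3]{Francia}. It uses
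the total space $KX$ of the canonical $\mathbb{Q}$-bundle of $X$, which we
call the canonical cone. Question~3.2 of that paper asks whether $KX$ is
terminal when $X$ is. In \S5 we give an affirmative answer and compute the
minimal log discrepancies of $KX$ along the zero section.

These results fall short of the main conjecture. We do not prove that an
arbitrary flop between smooth varieties induces an equivalence, and we say
nothing about $K$-equivalences whose exceptional loci contain curves of
non-zero canonical degree.

The base field is $\mathbb{C}$.

\section{Level of the canonical divisor}

In \S\S2--4, a {\it pair} $(X,B)$ consists of a normal projective
$\mathbb{Q}$-factorial variety and an effective $\mathbb{Q}$-divisor such that
$(X,B)$ is klt. Canonical divisors on birational varieties are defined by one
and the same rational differential form.

\begin{Defn}
A birational map $\phi:(X,B)\dashrightarrow(Y,C)$ of pairs is a
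{\it $K$-equivalence} if
\[
p^*(K_X+B)=q^*(K_Y+C)
\]
for a common resolution $p:W\to X$, $q:W\to Y$. Its {\it exceptional locus} is
the complement of the largest open subset of $X$ which $\phi$ maps
isomorphically onto an open subset of $Y$.

A {\it flop} is a log flip of an extremal ray on which $K_X+B$ is zero. It is
a $K$-equivalence. A {\it crepant divisorial contraction} is a $K$-equivalence
which is a morphism and contracts exactly one prime divisor. Its inverse is a
{\it crepant extraction}.
\end{Defn}

\begin{Lem}\label{trivial}
Let $(X,B)\dashrightarrow(X',B')$ be a $K$-equivalence which maps an open
subset $U\subset X$ isomorphically onto an open subset $U'\subset X'$. If
$K_X+B$ has degree zero on every curve in $X\setminus U$, then $K_{X'}+B'$ has
degree zero on every curve in $X'\setminus U'$.
\end{Lem}

\begin{proof}
The graph of $U\to U'$ is closed both in $U\times X'$ and in $X\times U'$.
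Hence $U$ and $U'$ have the same inverse image on a common resolution $W$. A
curve in $X'\setminus U'$ is the image of a curve on $W$, and the latter maps
into $X\setminus U$. The assertion follows from the projection formula.
\end{proof}

Let $X\dashrightarrow X'$ be an isomorphism in codimension $1$ between normal
projective $\mathbb{Q}$-factorial varieties, with a common resolution
$p:W\to X$, $p':W\to X'$. For a $\mathbb{Q}$-divisor $L$ on $X$ with strict
transform $L'$ on $X'$, we put
\[
\delta(L)=p^*L-p'^*L'.
\]
This divisor is exceptional for both $p$ and $p'$. It is linear in $L$ and
depends only on the $\mathbb{Q}$-linear equivalence class of $L$.

\begin{Lem}\label{negativity}
If $L'$ is nef, then $\delta(L)\ge0$. If $L$ is nef, then $\delta(L)\le0$. If
$L$ is nef and $L'$ is ample, then $X\dashrightarrow X'$ is an isomorphism.
\end{Lem}

\begin{proof}
If $L'$ is nef, then $-\delta(L)$ is $p$-nef, and the negativity lemma
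\cite[Lemma~3.39]{KM} gives the first assertion. The second follows by
symmetry. In the last case we have $p^*L=p'^*L'$, so every curve contracted by
$p$ is contracted by $p'$. Thus the map is a birational morphism $X\to X'$. It
contracts no divisor and $X'$ is $\mathbb{Q}$-factorial, so it is an
isomorphism.
\end{proof}

We shall use the following two results.

\begin{Thm}[{\cite[Corollaries 1.4.1--1.4.3]{BCHM}}]\label{mmp}
Let $(X,\Delta)$ be a pair.

(1) If $\Delta$ and $K_X+\Delta$ are big, then a minimal model program for
$K_X+\Delta$ with scaling of an ample divisor exists. It ends after finitely
many steps with a model on which the transform of $K_X+\Delta$ is nef.

(2) If $F$ is an exceptional prime divisor over $X$ with log discrepancy at
most $1$, then there is a projective birational morphism $X_1\to X$ from a
$\mathbb{Q}$-factorial variety whose only exceptional divisor is $F$.
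\end{Thm}

\section{Decomposition into flops}

\begin{Thm}\label{main1}
Let $\phi:(X,B)\dashrightarrow(Y,C)$ be a $K$-equivalence of pairs with
exceptional locus $E\subset X$. Assume that $K_X+B$ has degree zero on every
curve in $E$. Then $\phi$ is a composition of finitely many crepant
extractions, followed by flops, followed by crepant divisorial contractions.
All the intermediate varieties are projective and $\mathbb{Q}$-factorial, and
all the steps are isomorphisms on $U=X\setminus E$.

If $\phi$ is an isomorphism in codimension $1$, for example if $X$ and $Y$ are
terminal and $B=C=0$, then only flops occur.
\end{Thm}

\begin{proof}
{\it Step 1}. We reduce to the case of an isomorphism in codimension $1$.

Let $F$ be a prime divisor on $Y$ which is exceptional over $X$, and let $c$
be its coefficient in $C$. Its center on $X$ lies in $E$, and its log
discrepancy for $(X,B)$ is $1-c\le1$. We take $X_1\to X$ as in
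Theorem~\ref{mmp}~(2), and define $B_1$ as the sum of $cF$ and the strict
transform of $B$. Then $(X_1,B_1)\to(X,B)$ is a crepant divisorial
contraction. Since $X$ is $\mathbb{Q}$-factorial, this morphism is an
isomorphism outside $F$, hence over $U$.

We repeat this for all such $F$, and do the same on $Y$ for the divisors of
$X$ which are exceptional over $Y$. By Lemma~\ref{trivial}, the log canonical
divisor still has degree zero on the curves outside $U$. So we may assume that
$\phi$ is an isomorphism in codimension $1$.

{\it Step 2}. We call {\it admissible} a variety which is obtained from $X$ by
finitely many flops that are isomorphisms on $U$. We use the same letter for a
divisor and its strict transforms, and write $K$ for $K_X+B$.

We choose an ample divisor $A$ on $X$ such that $A-K$ is ample on $X$, and an
ample divisor $H$ on $Y$ such that $H-K$ is ample on $Y$. For rational
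$t\in[0,1]$ we put
\[
D_t=(1-t)A+tH,\qquad\text{so that}\qquad D_t-K=(1-t)(A-K)+t(H-K).
\]
We also fix an effective $\mathbb{Q}$-divisor $G\sim_{\mathbb{Q}}H-K$ and a
rational number $0<\epsilon<1$ such that $(X,B+\epsilon G)$ is klt. We claim
that the following hold on every admissible variety $X'$.

(a) $D_t$ and $D_t-K$ are big. Their stable base loci have codimension at
least $2$ and do not meet $U$.

(b) A curve $\Gamma$ with $D_t\cdot\Gamma<0$ does not meet $U$, and
$K\cdot\Gamma=0$.

(c) If $D_t$ is nef, then so is $D_t-K$.

(d) If $t>0$ and $D_t$ is nef, then $(X',B+\epsilon G)$ is klt.

Each of $A$, $A-K$, $H$ and $H-K$ is ample on a variety which contains $U$ and
is isomorphic to $X'$ in codimension $1$. So each of them has the properties
in (a), and these pass to convex combinations. Assertion (b) follows from (a)
and Lemma~\ref{trivial}.

For (c), let $\Gamma$ be a curve on $X'$. If it meets $U$, then
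$(D_t-K)\cdot\Gamma\ge0$ by (a). Otherwise $K\cdot\Gamma=0$ by
Lemma~\ref{trivial}, and $(D_t-K)\cdot\Gamma=D_t\cdot\Gamma\ge0$.

For (d), we apply Lemma~\ref{negativity} to $X\dashrightarrow X'$. We have
$\delta(K)=0$, $\delta(A)\le0$ and $\delta(D_t)\ge0$. Therefore
\[
t\,\delta(G)=t\,\delta(H)=\delta(D_t)-(1-t)\,\delta(A)\ge0 .
\]
Thus $p'^*(K+\epsilon G)\le p^*(K+\epsilon G)$. The log discrepancies of
$(X',B+\epsilon G)$ are therefore at least those of $(X,B+\epsilon G)$.

{\it Step 3}. Let $t_i=1-(1-\epsilon)^i$. We construct inductively an
admissible variety $X_i$ on which $D_{t_i}$ is nef, starting with $X_0=X$.

The pair $(X_i,B+\epsilon G)$ is klt, by the choice of $\epsilon$ if $i=0$ and
by (d) if $i>0$. The divisor $D_{t_i}-K$ is nef and big on $X_i$ by (a) and
(c). By Kodaira's lemma and Bertini's theorem there is an effective
$\mathbb{Q}$-divisor
\[
\Delta_i\sim_{\mathbb{Q}}(1-\epsilon)(D_{t_i}-K)
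\]
such that $(X_i,B+\epsilon G+\Delta_i)$ is klt. We have
\[
K+\epsilon G+\Delta_i\sim_{\mathbb{Q}}(1-\epsilon)D_{t_i}+\epsilon H
=D_{t_{i+1}} .
\]
This divisor and the boundary are both big, so Theorem~\ref{mmp}~(1) gives a
terminating minimal model program for $D_{t_{i+1}}$.

Consider a step of this program which starts from an admissible variety. The
curves of its extremal ray are negative for $D_{t_{i+1}}$, so they lie in the
stable base locus of that divisor. By (a), the contraction is small and is an
isomorphism on $U$. By (b), $K$ is zero on the ray. Hence the step is a flop,
and its result is again admissible. We define $X_{i+1}$ to be the end of the
program.

{\it Step 4}. Since $t_i\to1$, the divisor $D_{t_i}$ is ample on $Y$ for large
$i$. It is nef on $X_i$, so $X_i\dashrightarrow Y$ is an isomorphism by
Lemma~\ref{negativity}.

Finally, suppose that $X$ and $Y$ are terminal and $B=C=0$. Then the prime
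divisors lying on either of them are exactly those of log discrepancy $1$. So
$\phi$ is an isomorphism in codimension $1$, and Step~1 is not needed.
\end{proof}

The hypothesis of the theorem is sometimes automatic.

\begin{Cor}\label{rankone}
Let $\phi:(X,B)\dashrightarrow(Y,C)$ be a $K$-equivalence which is an
isomorphism in codimension $1$. Assume that, for each irreducible component of
its exceptional locus, the curves on that component have proportional
numerical classes in $X$. Then $\phi$ is a composition of flops.
\end{Cor}

\begin{proof}
Let $W$ be the normalization of the graph of $\phi$, with projections $p$ and
$q$. Since $X$ and $Y$ are $\mathbb{Q}$-factorial, the exceptional loci of $p$
and $q$ have pure codimension $1$. They contain the same divisors, so they
coincide. Hence each component of the exceptional locus of $\phi$ has the form
$p(F)$ for a $q$-exceptional prime divisor $F$.

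There is a curve on $F$ which is contracted by $q$. It is not contracted by
$p$, because $W\to X\times Y$ is finite. Its image is a curve on $p(F)$ of
degree zero for $K_X+B$. By assumption all the curves on $p(F)$ then have
degree zero, and Theorem~\ref{main1} applies.
\end{proof}

In dimension $3$ the components are curves, and we recover the decomposition
proved in \cite{DK}.

\section{Toric flops and derived categories}

A {\it toric orbifold pair} is a pair $(X,B)$ such that $X$ is toric and $B$
is an invariant divisor whose coefficients have the form $1-1/r$ for positive
integers $r$. It determines a smooth Deligne--Mumford stack $\mathcal{X}$ with
coarse space $X$. When $B=0$, the coherent sheaves on $\mathcal{X}$ are the
coherent orbifold sheaves of \cite{Francia}.

We recall the following case of \cite[Theorem~4.2]{Log}, which extends
\cite[Theorem~5.2]{Francia}. If two toric orbifold pairs are related by a
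toric flop or a toric crepant divisorial contraction, then the bounded derived
categories of coherent sheaves on their stacks are equivalent.

\begin{Cor}\label{toric}
Let $\phi:(X,B)\dashrightarrow(Y,C)$ be a toric $K$-equivalence of toric
orbifold pairs, with stacks $\mathcal{X}$ and $\mathcal{Y}$. If $K_X+B$ has
degree zero on every curve in the exceptional locus, then
\[
D^b_{\mathrm{coh}}(\mathcal{X})\cong D^b_{\mathrm{coh}}(\mathcal{Y}).
\]
\end{Cor}

\begin{proof}
The divisors extracted in Step~1 of the proof of Theorem~\ref{main1} are
invariant, so the extractions can be taken to be star subdivisions. Their
coefficients are coefficients of $B$ or $C$, possibly zero, so they have the
required form. Every extremal contraction of a projective toric variety is
toric, and so is its flip \cite{Reid}. Hence the flops of Step~3 are toric,
although the auxiliary divisors $G$ and $\Delta_i$ need not be invariant. We
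apply the theorem recalled above to each step.
\end{proof}

\section{The canonical cone}

In this section $X$ is a quasi-projective variety of dimension $n\ge1$ with
log terminal singularities. It need not be $\mathbb{Q}$-factorial. We write
$a_X(F)$ for the log discrepancy of a prime divisor $F$ over $X$. For a point
$\eta$ of positive codimension, $\mld_\eta(X)$ is the minimum of the $a_X(F)$
over all $F$ with center $\eta$.

We fix a rational $n$-form $\omega$ with divisor $K_X$, and define
\[
KX=\Spec\bigoplus_{m\ge0}\mathcal{O}_X(-mK_X)\,t^m .
\]
Let $i:X\to KX$ be the zero section. By \cite[Lemma~3.1]{Francia}, $KX$ has
rational Gorenstein singularities.

Suppose that $rK_X$ is the divisor of a rational function $g$ on an open
subset of $X$, where $r>0$. Over this subset $KX$ is finite over
$\Spec\mathcal{O}_X[s]$, where $s=gt^r$, and the zero set of $s$ is $i(X)$. In
particular the fibers of $KX\to X$ have dimension $1$. Over the smooth locus
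of $X$, the variety $KX$ is a line bundle, and $\omega\wedge dt$ has neither
zeros nor poles there. The complement of this open set has codimension at
least $2$. Hence $\omega\wedge dt$ generates the canonical sheaf of $KX$.

The group $\mathbb{G}_m$ acts on $KX$ by scaling $t$. For a prime divisor $F$
over $X$ and coprime integers $c\ge1$ and $k$, we define a divisorial
valuation $w=w_{F,c,k}$ of $\mathbb{C}(X)(t)$ by
\[
w\Bigl(\sum_m f_mt^m\Bigr)=\min_m\,\bigl(c\ord_F(f_m)+km\bigr).
\]
We put $b(w)=k+c\ord_F(K_X)$, where $\ord_F(K_X)$ is the coefficient of $F$ in
the pull-back of $K_X$.

\begin{Lem}\label{valuation}
(1) Every $\mathbb{G}_m$-invariant prime divisor over $KX$ whose center does
not dominate $X$ is given by some $w_{F,c,k}$.

(2) Let $\eta$ be the center of $F$ on $X$. Then $w=w_{F,c,k}$ has a center on
$KX$ if and only if $b(w)\ge0$. This center lies over $\eta$, and it equals
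$i(\eta)$ if and only if $b(w)>0$.

(3) If $b(w)\ge0$, then
\[
a_{KX}(w)=c\,(1+\ord_F\omega)+k=c\,a_X(F)+b(w).
\]
\end{Lem}

\begin{proof}
(1) Let $w$ be the valuation of such a divisor. Each term of a polynomial in
$t$ is a $\mathbb{C}$-linear combination of the translates of that polynomial
under $\mathbb{G}_m$. Hence $w(\sum f_mt^m)=\min w(f_mt^m)$. The restriction
of $w$ to $\mathbb{C}(X)$ is non-trivial by assumption. Its residue field has
transcendence degree $n-1$ by Abhyankar's inequality, so it equals $c\ord_F$
for some $F$ and some $c\ge1$ (\cite[Lemma~2.45]{KM}). We put $k=w(t)$. Then
$c$ and $k$ are coprime, because the value group of $w$ is $\mathbb{Z}$.

(2) This follows from $w(s)=r\,b(w)$ and the finiteness of $KX$ over
$\Spec\mathcal{O}_X[s]$ near $\eta$.

(3) We take local coordinates $z,y_1,\dots,y_{n-1}$ at a general point of $F$
on a smooth model, with $F=\{z=0\}$. Let $e=\ord_F\omega$. Up to a unit,
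\[
\omega\wedge dt=z^{e+1}t\cdot\frac{dz}{z}\wedge dy_1\wedge\dots\wedge
dy_{n-1}\wedge\frac{dt}{t}.
\]
The valuation $w$ is toric in $(z,t)$ with primitive weight vector $(c,k)$. So
the logarithmic form on the right has a simple pole along its divisor. This
gives the first equality. The second follows from
$a_X(F)=1+e-\ord_F(K_X)$.
\end{proof}

\begin{Thm}\label{main2}
Let $X$ be a quasi-projective variety with log terminal singularities.

(1) $KX$ is terminal if and only if $X$ is terminal.

(2) For every point $\eta\in X$ of positive codimension,
\[
\mld_{i(\eta)}(KX)=\lfloor\mld_\eta(X)\rfloor+1 .
\]
\end{Thm}

\begin{proof}
(1) Assume that $X$ is terminal. We take a $\mathbb{G}_m$-equivariant log
resolution of $KX$ which is an isomorphism over the smooth locus. Its
exceptional divisors are invariant and lie over the singular locus of $X$. By
Lemma~\ref{valuation}, each of them is a $w_{F,c,k}$ with $F$ exceptional over
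$X$, and its log discrepancy is at least $a_X(F)>1$. Hence $KX$ is terminal.

Conversely, let $F$ be exceptional over $X$ with $a_X(F)\le1$. We take
$w=w_{F,1,k}$ with $k=-\ord_F\omega$. Then $b(w)=1-a_X(F)\ge0$ and
$a_{KX}(w)=1$. The center of $w$ lies over a point of codimension at least
$2$, so $w$ is exceptional over $KX$. Thus $KX$ is not terminal.

(2) The left hand side is computed by a divisor on an equivariant log
resolution of $KX$ and of the closure of $i(\eta)$. By Lemma~\ref{valuation},
this divisor is some $w=w_{F,c,k}$ such that $F$ has center $\eta$ and
$b(w)>0$. Its log discrepancy is an integer strictly greater than
$a_X(F)\ge\mld_\eta(X)$. This proves the inequality $\ge$.

For the other inequality, let $F$ compute $\mld_\eta(X)$. We take $c=1$ and
$k=\lfloor a_X(F)\rfloor-\ord_F\omega$. Then
\[
b(w)=\lfloor a_X(F)\rfloor+1-a_X(F)>0,\qquad
a_{KX}(w)=\lfloor a_X(F)\rfloor+1,
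\]
and the center of $w$ is $i(\eta)$.
\end{proof}

In particular, the auxiliary flop which \cite[Theorem~3.3]{Francia} attaches
to a terminal flip is a flop of Gorenstein terminal varieties.

The fractional part of the minimal log discrepancy can be recovered by taking
products. This applies to the conjectures of Shokurov and Ambro (see
\cite{Ambro}) that $\mld_x(X)\le\dim X$ and that $x\mapsto\mld_x(X)$ is lower
semicontinuous on the set of closed points.

\begin{Cor}
Suppose that one of these two statements holds in all dimensions for varieties
with Gorenstein canonical (resp.\ terminal) singularities and trivial
canonical sheaf. Then it holds for all varieties with log terminal (resp.\
terminal) singularities.
\end{Cor}

\begin{proof}
The statements are local, so we may assume that $X$ is quasi-projective. A
product of log resolutions shows that $X^N$ is log terminal (resp.\ terminal),
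and that its minimal log discrepancy at $(x,\dots,x)$ is $N\mld_x(X)$. Let
$j_N:X\to K(X^N)$ be the diagonal followed by the zero section. The variety
$K(X^N)$ has dimension $Nn+1$ and belongs to the class in the hypothesis, by
\cite[Lemma~3.1]{Francia} and Theorem~\ref{main2}~(1). By
Theorem~\ref{main2}~(2),
\[
\mld_x(X)<\frac1N\mld_{j_N(x)}\bigl(K(X^N)\bigr)\le\mld_x(X)+\frac1N .
\]
The first statement for $K(X^N)$ gives $\mld_x(X)<n+1/N$ for all $N$. The
second shows that $x\mapsto\mld_x(X)$ is a uniform limit of lower
semicontinuous functions, hence is lower semicontinuous.
\end{proof}

\end{document}
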